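\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{ansatz}{Ansatz}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tJ}{\mathbf{J}}
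\newcommand{\bb}{\bm{b}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\im}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{A short proof of stochastic diffusion along the $3:1$ resonance
in the restricted planar 3-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guardia, Kaloshin, Mart\'in and Rold\'an have shown that, in the $3:1$ Kirkwood gap of the restricted planar elliptic 3-body problem, the Jacobi constant of an asteroid with a suitable random initial condition converges to an It\^o diffusion. The limit is taken as the eccentricity $\eps$ of Jupiter tends to zero, with time measured in units of $\eps^{-2}$. We give a short, self-contained proof of their theorem, under the same Ans\"atze and for Bernoulli measures. It gives convergence of the whole path and uses only a weak consequence of the second Ansatz.

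\smallskip
There are three steps.

\smallskip
1. {\it (Lamination)} A contraction in a weighted sequence space produces orbits coded by a shift, and shows that their present hardly depends on the distant future of the code.

\smallskip
2. {\it (Cancellation)} Averaging over a sparse set of letters shows that the phase of Jupiter is quickly forgotten.

\smallskip
3. {\it (Martingale analysis)} One telescoping sum gives the mean of each single increment, conditioned on the code up to a slightly earlier time.
\end{abstract}

\tableofcontents

\section{Introduction}

Few asteroids have a period in low order resonance with the period of Jupiter. The most conspicuous of the resulting Kirkwood gaps lies at the $3:1$ resonance. One explanation is that the eccentricity of an asteroid in the gap wanders until its orbit meets that of Mars. When the eccentricity of Jupiter is small, orbits that undergo such a large change were constructed in \cite{FGKR}. Chirikov \cite{Chi} had predicted that instabilities of this kind look statistically like a diffusion. For the $3:1$ gap, a theorem to this effect was proved by Guardia, Kaloshin, Mart\'in and Rold\'an in \cite{GKMR}, which builds on the companion paper \cite{GKMRb}. Our purpose is to give a simpler proof, which uses no result of either paper.

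\subsection{The Sun--Jupiter--asteroid model}

Let $q_0(t)\in\RR^2=\CC$ be the Keplerian motion with semimajor axis $1$, period $2\pi$ and eccentricity $\eps$, at pericenter when $t=0$. (In \cite{GKMR}, $\eps$ is called $e_0$.) The asteroid has the Hamiltonian
\[
\mathcal H(q,p,t)=\frac{|p|^2}{2}-\frac{1-\mu}{|q+\mu q_0(t)|}-\frac{\mu}{|q-(1-\mu)q_0(t)|},
\qquad \mu=0.95387536\times10^{-3}.
\]
Its Jacobi constant $\tJ=\mathcal H-q\times p$ is conserved in the circular problem $\eps=0$. We write $L$ for the square root of the osculating semimajor axis, so that the $3:1$ resonance is at $L=3^{-1/3}$. Given an interval $[J_-,J_+]$, let $\widetilde\Phi^t$ be the flow on the extended phase space, stopped when $\tJ$ first equals $J_-$ or $J_+$.

\subsection{Bernoulli measures on a lamination}\label{sec:measures}

The orbits that we study make excursions along two homoclinic channels, in an order prescribed by a sequence $\om\in\Sigma=\AAA^\ZZ$, where $\AAA$ is a finite alphabet. For each $\om$, their initial conditions form a cylinder, parameterized by the Jacobi constant and the time $t_0\in\TT=\RR/2\pi\ZZ$. The union of the cylinders is a lamination. We give $\Sigma$ the uniform Bernoulli measure and fix the Jacobi constant. As in \cite{GKMR}, this leads to two kinds of measures on the lamination:
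\begin{itemize}
\item type 1, where the angle $t_0$ has an arbitrary given value;
\item type 2, where $t_0$ is uniformly distributed and independent of $\om$.
\end{itemize}

\subsection{Main result}

The two hypotheses of \cite{GKMR} are recalled in Section~\ref{sec:channels}. Ansatz~\ref{ans:1} asks for hyperbolic periodic orbits of the circular problem with transverse homoclinic orbits. Ansatz~\ref{ans:2} is a nondegeneracy condition on Melnikov integrals. They were checked numerically in \cite{GKMRb}, and they remain hypotheses here.

\begin{theorem}\label{thm:main}
Suppose that Ans\"atze \ref{ans:1} and \ref{ans:2} hold on $[J_-,J_+]$. Then there are smooth functions $\bb$ and $\bs>0$ on $[J_-,J_+]$ and, for every $J^*\in(J_-,J_+)$ and all small $\eps>0$, probability measures $\nu_{J^*,\eps}$ of both types with the following properties.
\begin{itemize}
\item On the support of $\nu_{J^*,\eps}$ one has $|L-3^{-1/3}|<42\mu$ and $\tJ=J^*$.
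\item If $X$ has law $\nu_{J^*,\eps}$, then as $\eps\to0$ the process $s\mapsto\tJ(\widetilde\Phi^{s/\eps^2}X)$ converges in law, in $C[0,\infty)$, to the solution of
\begin{equation}\label{eq:sde}
d\mathcal J_s=\bb(\mathcal J_s)\,ds+\bs(\mathcal J_s)\,dW_s,\qquad \mathcal J_0=J^*,
\end{equation}
stopped at the boundary of $[J_-,J_+]$. Here $W$ is a Brownian motion.
\end{itemize}
\end{theorem}

Evaluating at a fixed $s$ gives \cite[Theorem 1.1]{GKMR}. The coefficients are given by \eqref{eq:coefficients} and do not depend on the initial angle.

\begin{remark}[Comparison with \cite{GKMR,GKMRb}]
The original proof passes through Moser's normal form, a second order expansion of the separatrix map and isolating blocks. It continues with a normal form on the lamination, transfer operators for compact group extensions \cite{FMT}, a central limit theorem at fixed angle, exit time estimates for thin strips and a random walk among the strips. None of these is needed below. We keep from \cite{GKMR} the Ans\"atze, the choice of measures, the form of the skew-shift \eqref{eq:skew} and the use of a martingale problem.
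\end{remark}

\begin{remark}[Other related work]
Random walks in nearly integrable systems were constructed by Marco and Sauzin \cite{MS}. Diffusion limits were obtained for random compositions of cylinder maps in \cite{CK,CGK}, and on a lamination of Arnold's example in \cite{KZZ}. Capi\'nski and Gidea \cite{CG} prescribe a Brownian motion with drift and then select initial conditions of the 3-body problem that imitate it. Here, as in \cite{GKMR}, the measure is Bernoulli and the dynamics determines the coefficients.
\end{remark}

\subsection{Plan of the proof}

The main point is to estimate one increment at a time, conditioning on the code up to about $|\log\eps|^3$ letters earlier. This short delay is enough to forget the phase, and it also absorbs the dependence of the orbit on the future of its code. The individual tools are classical, and we indicate their origin.
\begin{enumerate}
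\item In Section~\ref{sec:coordinates} we note that $\eps$ and $t$ enter only through $\zeta=\eps e^{\im t}$. This is d'Alembert's property of the perturbing function. It tells us which harmonics occur at each order.
\item In Section~\ref{sec:channels} we state the Ans\"atze and reduce Theorem~\ref{thm:main} to a more precise statement. A letter records a waiting time as well as a channel, which makes nondegeneracy easy to check.
\item In Section~\ref{sec:lamination} we construct the orbits. We use shadowing by exponential dichotomies \cite{Pal} and a weighted norm of Lyapunov--Perron type. Cylinders coded by a shift were used in Arnold diffusion by Gelfreich and Turaev \cite{GT}.
\item In Section~\ref{sec:dynamics} we prove the limit theorem. Freezing all variables outside a sparse set is a device from local limit theorems for Gibbs fields \cite{DT}. Second order expansions with delayed conditioning come from averaging theory \cite{Kha,Dol,DL}, and the martingale approximation is Gordin's \cite{Gor}.
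\end{enumerate}

\section{Coordinates and a Poincar\'e map}\label{sec:coordinates}

Let $(L,\ell,G,g)$ be the Delaunay variables in the rotating frame: $\ell$ is the mean anomaly, $G$ is the angular momentum and $g+t$ is the argument of the pericenter. In this frame the Hamiltonian is $\tJ$. It depends on $t$ and $\eps$ only through $e^{-\im t}q_0(t)$.

\begin{lemma}
Near $\zeta=0$, $e^{-\im t}q_0(t)$ is a real analytic function of $\zeta=\eps e^{\im t}$.
\end{lemma}

\begin{proof}
We have $q_0=\cos E-\eps+\im\varkappa\sin E$, where $E-\eps\sin E=t$ and $\varkappa=\sqrt{1-|\zeta|^2}$. The difference $\varphi=E-t$ solves $\varphi=\Im(\zeta e^{\im\varphi})$, so it is analytic in $\zeta$. Finally,
\[
e^{-\im t}q_0=\frac{1+\varkappa}{2}\,e^{\im\varphi}+\frac{\bar\zeta^{\,2}}{2(1+\varkappa)}\,e^{-\im\varphi}-\bar\zeta.\qedhere
\]
\end{proof}

Thus $\tJ=H(L,\ell,G,g,\zeta)$ with $\dot\zeta=\im\zeta$, and $\dot\tJ=\OO(|\zeta|)$. We work in a region, free of collisions, where $\dot g=\pa_GH<0$ and the equation $H=J$ determines $G$. On the section $\{g=0\}$ we use the coordinates $x=(L\cos\ell,L\sin\ell)$, $J$ and $t$. All points $x$ that occur lie in the unit disc. The return map is
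\begin{equation}\label{eq:poincare}
(x,J,t)\mapsto\bigl(F(x,J,\zeta),\ J+R(x,J,\zeta),\ t+S(x,J,\zeta)\bigr),\qquad \zeta=\eps e^{\im t},
\end{equation}
where $F,R,S$ are smooth, $S>0$ and $R(x,J,0)=0$. We write
\[
F=F_J(x)+\Re\bigl(F_1(x,J)\zeta\bigr)+\OO(|\zeta|^2),\qquad
R=\Re\bigl(r(x,J)\zeta\bigr)+\OO(|\zeta|^2),
\]
with $F_1\in\CC^2$ and $r\in\CC$. If $\Re(H_1\zeta)$ is the linear part of $H$, then $r=\im\int_0^SH_1e^{\im t}dt$ is the Melnikov integral over one turn of the circular problem.

\section{The homoclinic channels and the two Ans\"atze}\label{sec:channels}

\subsection{The hyperbolic set of the circular problem}

\begin{ansatz}\label{ans:1}
For each $J\in[J_-,J_+]$, the level $\tJ=J$ of the circular problem contains a hyperbolic periodic orbit on which $|L-3^{-1/3}|<19\mu$. Its period $T(J)$ satisfies $9\mu<|T-2\pi|<15\mu$. Within the level, its invariant manifolds cross transversally along two primary homoclinic orbits, on which $|L-3^{-1/3}|<42\mu$. These three orbits form analytic families in $J$.
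\end{ansatz}

As in \cite[Sections 2 and 3]{GKMR}, where $g$ serves as the time, it is understood that these orbits lie in the region of Section~\ref{sec:coordinates} and that the periodic orbit closes after one turn of $g$. So $F_J$ has a hyperbolic fixed point $h_\infty(J)$ and two transverse homoclinic orbits $(h^i_k(J))_{k\in\ZZ}$, $i=1,2$. By the implicit function theorem they continue to a compact interval $\mathcal I$ with $[J_-,J_+]$ in its interior, on which $T\notin\pi\ZZ$.

Let $\Gamma$ be the compact set of pairs $(y,J)$ with $J\in\mathcal I$ and $y$ on one of these three orbits. By transversality and the inclination lemma, the tangent lines $E^s,E^u$ to the invariant manifolds at $h_k^i$ converge to those at $h_\infty$ as $k\to\pm\infty$, uniformly in $J$. Hence $E^s\oplus E^u$ is a continuous hyperbolic splitting over $\Gamma$. We fix $\la\in(0,1)$ such that $|h^i_k-h_\infty|\le C\la^{|k|}$ and such that, in an adapted norm, $DF_J$ on $E^s$ and $DF_J^{-1}$ on $E^u$ have norm at most $\la^2$.

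\subsection{The Melnikov coefficients}

Let $t^i_k$ be the passage times along the $i$-th homoclinic orbit. That is, $t^i_{k+1}-t^i_k=S(h^i_k,J,0)$, and we normalize them so that $t^i_k-kT\to0$ as $k\to-\infty$. Put $u=r(h_\infty,J)/(e^{\im T}-1)$ and define
\begin{equation}\label{eq:melnikov}
\alpha_i=\lim_{k\to+\infty}(t^i_k-kT),\qquad
B_i=\sum_{k\in\ZZ}\Bigl[r(h^i_k,J)\,e^{\im t^i_k}-u\bigl(e^{\im t^i_{k+1}}-e^{\im t^i_k}\bigr)\Bigr].
\end{equation}
The terms of the series are $\OO(\la^{|k|})$. The averaged action $J-\Re(u\zeta)$ is constant to first order along the periodic orbit, and $B_i$ measures its first order jump along the $i$-th channel.\footnote{Summing the geometric series gives
\[
B_i=\sum_{k\ge0}\bigl[r(h^i_k)e^{\im t^i_k}-r(h_\infty)e^{\im(kT+\alpha_i)}\bigr]+\sum_{k<0}\bigl[r(h^i_k)e^{\im t^i_k}-r(h_\infty)e^{\im kT}\bigr]+u(1-e^{\im\alpha_i}),
\]
which is the splitting into outer and inner parts in \cite[Proposition 3.10]{GKMR}. That paper writes the jump as $Be^{\im s}+\bar Be^{-\im s}$ and uses $g$ as the time. These conventions affect the signs of the phases and multiply $B_i$ by a nonzero factor.}

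A \emph{letter} is a pair $(i,\bar n)$, formed by a channel $i$ and a number of turns $\bar n$. To it we attach the amplitude $B=B_i$ and the phase $\beta=\bar nT+\alpha_i$. For a finite set of letters with the uniform probability, we put
\begin{equation}\label{eq:V0}
V_0=\frac12\,\E\bigl|B+(e^{\im\beta}-1)w\bigr|^2,\qquad w=\frac{\E B}{1-\E e^{\im\beta}}.
\end{equation}
The first order variance $\bs_0^2$ of \cite{GKMR} is $V_0$ for the two letters $(1,\bar n)$ and $(2,\bar n)$, where $\bar n$ is the return time used there.

\begin{ansatz}\label{ans:2}
On $[J_-,J_+]$ one has $|\alpha_1|,|\alpha_2|\le100\mu$, $\alpha_1\ne\alpha_2$ and $\bs_0^2\neq0$.
\end{ansatz}

Whatever the value of $\bar n$, the last condition implies
\begin{equation}\label{eq:weak}
(B_1,B_2)\ne(0,0)\quad\text{on }[J_-,J_+].
\end{equation}
This is all that the proof of Theorem~\ref{thm:main} takes from Ansatz~\ref{ans:2}.

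\subsection{The choice of the alphabet}

\begin{theorem}\label{thm:alphabet}
Assume Ansatz~\ref{ans:1} and let $N$ be large enough. Let $\AAA\subset\{1,2\}\times\{2N,2N+1\}$ be such that, for all $J\in[J_-,J_+]$,
\begin{itemize}
\item[(a)] the phases $\beta$ of the letters are not all congruent modulo $\pi$;
\item[(b)] $V_0>\la^{N/2}$.
\end{itemize}
Then the conclusions of Theorem~\ref{thm:main} hold for the measures of types 1 and 2 over $\AAA^\ZZ$. Moreover $|\bs^2\,\E\tau-V_0|\le\la^{N/2}$, where $\E\tau$ is the mean duration of a letter, see \eqref{eq:block}.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take all four letters. The phases of $(i,2N)$ and $(i,2N+1)$ differ by $T\notin\pi\ZZ$, so (a) holds. Let $m$ and $m'$ be the values of $B+(e^{\im\beta}-1)w$ at these two letters. Then
\[
|m-m'|=|e^{\im T}-1|\,|w|,\qquad |B_i|\le|m|+2|w|.
\]
Therefore $|B_1|^2+|B_2|^2\le CV_0$, with $C$ independent of $N$. By \eqref{eq:weak} and compactness, (b) holds for large $N$.
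\end{proof}

\begin{remark}
Theorem~\ref{thm:alphabet} also covers the alphabet $\{(1,\bar n),(2,\bar n)\}$ of \cite{GKMR}. For it, (a) follows from $0<|\alpha_1-\alpha_2|\le200\mu$. Condition (b) says that $\bs_0^2$ dominates the error term, which is how the last part of Ansatz~\ref{ans:2} is used there. The proof just given shows in addition that one channel with $B_i\neq0$ suffices.
\end{remark}

The rest of the paper proves Theorem~\ref{thm:alphabet}. Differences of phases do not depend on $N$. By (a) and compactness, after shrinking $\mathcal I$ there is $\kappa_0>0$, independent of $N$, such that
\begin{equation}\label{eq:gap}
|\E e^{\im k\beta}|\le1-2\kappa_0\qquad\text{for } k=1,2\text{ and }J\in\mathcal I.
\end{equation}

It is convenient to let $J$ range over $\RR$. Choose a smooth map $\chi:\RR\to\mathcal I$, with $0\le\chi'\le1$, that is the identity near $[J_-,J_+]$ and is locally constant outside a compact set. From now on, $J$ is replaced by $\chi(J)$ in the arguments of $F,R,S$ and of the orbits $h$. This does not alter \eqref{eq:poincare} for $J\in[J_-,J_+]$. We fix $C_1$ such that $|R|\le C_1|\zeta|$ and $C_1^{-1}\le S\le C_1$ near $\Gamma\times\{0\}$.

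We first take $N$ large and then $\eps$ small. Constants may depend on $N$ unless we say otherwise. They never depend on $\eps$, $\om$ or the initial condition.

\section{The invariant lamination}\label{sec:lamination}

To the letter $(i,\bar n)$ we associate the \emph{block} $h^i_{-N},\dots,h^i_{\bar n-N-1}$. For $\om\in\Sigma$, we concatenate the blocks of the letters $\om_n$ so that the block of $\om_n$ starts at step $k_n$, with $k_0=0$. The result is the \emph{guide} $(\gamma_k(\om,J))_{k\in\ZZ}$. It is an orbit of $F_J$ up to jumps of size $\OO(\la^N)$. Two guides \emph{agree at $k$} if their $k$-th terms are the same function of $J$. The shift on $\Sigma$ is denoted by $\sigma$.

\subsection{A shadowing lemma}

The constants $\delta_0,\delta,C$ in the next two lemmas are independent of $N$.

\begin{lemma}\label{lem:linear}
There is $\delta_0>0$ with the following property. Let points $(y_k,J_k)\in\Gamma$ and matrices $A_k$, $k\in\ZZ$, satisfy
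\[
|y_{k+1}-F_{J_k}(y_k)|+|J_{k+1}-J_k|+|A_k-DF_{J_k}(y_k)|\le\delta_0 .
\]
Then, for every bounded sequence $\eta$ in $\CC^2$, the equation $\xi_{k+1}=A_k\xi_k+\eta_k$ has a unique bounded solution, and
\[
|\xi_k|\le C\sup_j\la^{|k-j|}|\eta_j|.
\]
This remains true if each $A_k$ is multiplied by a complex number of modulus one.
\end{lemma}

\begin{proof}
Use unit bases of $E^s\oplus E^u$ at the points $(y_k,J_k)$. For small $\delta_0$, the matrix $A_k$ is then as close as we wish to a diagonal matrix whose entries have moduli at most $\la^2$ and at least $\la^{-2}$. The diagonal equation is solved by summing the first component from $-\infty$ and the second from $+\infty$. The kernel of its solution operator is $\OO(\la^{2|k-j|})$. This operator is therefore bounded in $\ell^\infty$ and, uniformly in $k$, in the norms $\sup_j\la^{|k-j|}|\eta_j|$. A Neumann series gives the result for $A_k$. Factors of modulus one are removed by multiplying each $\xi_k$ by a suitable phase.
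\end{proof}

\begin{lemma}\label{lem:shadow}
There is $\delta>0$ such that the following holds for large $N$ and small $\eps\ge0$. Let $\om\in\Sigma$, $|\zeta_k|\le\eps$ and $|J_{k+1}-J_k|\le C_1\eps$, and put $y_k=\gamma_k(\om,J_k)$. There is a unique sequence $x$ with
\[
x_{k+1}=F(x_k,J_k,\zeta_k),\qquad |x_k-y_k|\le\delta .
\]
For any sequence $\tilde x$ in the unit disc,
\begin{equation}\label{eq:stability}
|x_k-\tilde x_k|\le C\sup_j\la^{|k-j|}d_j,\qquad
d_j=\begin{cases}|\tilde x_{j+1}-F(\tilde x_j,J_j,\zeta_j)|&\text{if }|\tilde x_j-y_j|\le2\delta,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The sequence $y$ solves the recursion up to an error that is small when $N$ is large and $\eps$ is small. For $\xi=x-y$, the recursion reads $\xi_{k+1}=D_xF(y_k,J_k,\zeta_k)\xi_k+\eta_k(\xi_k)$, where $\eta_k(0)$ is this error and $D\eta_k(\xi)=\OO(|\xi|)$. Lemma~\ref{lem:linear} turns it into a fixed point problem for a contraction of the $\delta$-ball of $\ell^\infty$.

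The difference $\xi=x-\tilde x$ satisfies $\xi_{j+1}=A_j\xi_j+\OO(d_j)$. In the first case of \eqref{eq:stability}, take for $A_j$ the mean of $D_xF$ over the segment $[\tilde x_j,x_j]$. In the second, take $A_j=DF_{J_j}(y_j)$. Now apply Lemma~\ref{lem:linear}.
\end{proof}

\subsection{The circular problem}

For a function $\phi(\om,J)$, let $\var_m\phi$ be the supremum of $|\phi(\om,J)-\phi(\tilde\om,J)|$ over all $J$ and all pairs with $\om_j=\tilde\om_j$ for $|j|\le m$. Let $\CCC$ be the class of functions whose $J$-derivatives of every order $\ge0$ are bounded and for which $\var_m\phi$ decays exponentially. It is closed under products and under composition with smooth functions. It is also closed under $\pa_J$, by Kolmogorov's inequality for functions on $\RR$,
\begin{equation}\label{eq:interpolation}
\|f^{(j)}\|_\infty^2\le C_j\,\|f\|_\infty\,\|f^{(2j)}\|_\infty .
\end{equation}

Let $X_k(\om,J)$ be the sequence given by Lemma~\ref{lem:shadow} for $J_k\equiv J$ and $\zeta_k\equiv0$. We apply \eqref{eq:stability}, taking for $\tilde x$ first the guide and then $X(\tilde\om,J)$. With $C$ independent of $N$, this gives
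\begin{equation}\label{eq:X}
|X_k-\gamma_k|\le C\la^N,\qquad |X_k(\om,J)-X_k(\tilde\om,J)|\le C\la^m,
\end{equation}
the second estimate being valid when the two guides agree on $[k-m,k+m]$.

Denote by $A_k,F_{1,k},r_k,S_k$ the values of $D_xF,F_1,r,S$ at $x=X_k$, $\zeta=0$. By Lemma~\ref{lem:linear}, there is a unique bounded solution $Y_k(\om,J)\in\CC^2$ of
\begin{equation}\label{eq:Y}
e^{\im S_k}Y_{k+1}=A_kY_k+F_{1,k}-r_k\,\pa_JX_{k+1},
\end{equation}
where the existence and boundedness of $\pa_JX$ are part of the next lemma. The vector $Y_k$ will describe the first order displacement of the lamination.

\begin{lemma}\label{lem:XY}
Each $J$-derivative of $X_k$ and of $Y_k$ is bounded uniformly in $k,\om,J$. Moreover $X_0,Y_0\in\CCC$.
\end{lemma}

\begin{proof}
The equations for $X$ and for $Y$ are smooth equations in $\ell^\infty$, with bounds uniform in $\om$ and $J$. Their linearizations have uniformly bounded inverses by Lemma~\ref{lem:linear}. The implicit function theorem gives the first claim, and \eqref{eq:X} gives $X_0\in\CCC$.

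Suppose that two guides agree on $[-2m,2m]$. For $|k|\le m$, the two values of $X_k$ differ by $\OO(\la^m)$. By \eqref{eq:interpolation}, those of $\pa_JX_k$ differ by $\OO(\la^{m/2})$. So the difference of the two sequences $Y$ solves \eqref{eq:Y} with a bounded inhomogeneous term that is $\OO(\la^{m/2})$ for $|k|<m$. By Lemma~\ref{lem:linear}, the two values of $Y_0$ differ by $\OO(\la^{m/2})$.
\end{proof}

The duration and the Melnikov coefficient of the first block are
\begin{equation}\label{eq:block}
\tau(\om,J)=\sum_{0\le k<k_1}S_k,\qquad a(\om,J)=\sum_{0\le k<k_1}r_k\,e^{\im(S_0+\dots+S_{k-1})}.
\end{equation}
Let $B$ and $\beta$ be the amplitude and phase of the letter $\om_0$, and put
\[
a^0=e^{\im NT}B+u(e^{\im\beta}-1).
\]

\begin{lemma}\label{lem:block}
Let $\rho=CN^2\la^N$, with a suitable $C$ independent of $N$. Then, for $m\ge0$,
\begin{equation}\label{eq:blockest}
|\tau-\beta|+|a-a^0|\le\rho,\qquad \var_m\tau,\ \var_ma\le2^{1-m}\rho .
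\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:X}, replacing $X_k$ with $\gamma_k$ changes the sums \eqref{eq:block} by $\OO(N^2\la^N)$. By \eqref{eq:melnikov}, the new sums are $\beta+\OO(\la^N)$ and $a^0+\OO(\la^N)$. This proves the first estimate, and with it the second for $m=0$. For $m\ge1$, \eqref{eq:X} bounds the variations by $CN^2\la^{2Nm}$.
\end{proof}

\subsection{The elliptic problem}

\begin{proposition}\label{prop:orbits}
Let $\eps$ be small. For each $\om$, $J_0$ and $t_0$ there is a unique orbit $(x_k,J_k,t_k)_{k\in\ZZ}$ of \eqref{eq:poincare} with these initial values and with $|x_k-\gamma_k(\om,J_k)|\le\delta$ for all $k$. It depends continuously on $(\om,J_0,t_0)$, and
\begin{equation}\label{eq:jet}
x_k=X_k(\om,J_k)+\Re\bigl(Y_k(\om,J_k)\zeta_k\bigr)+\OO(\eps^2),\qquad\zeta_k=\eps e^{\im t_k}.
\end{equation}
If the guides of $\om$ and $\tilde\om$ agree on $[-m,m]$, the two orbits with the same $(J_0,t_0)$ satisfy
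\begin{equation}\label{eq:weighted}
\eps^{-1/2}|J_k-\tilde J_k|+|t_k-\tilde t_k|\le C\la^{m-|k|}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the sequences $z=(J_k,t_k)$ with the given $z_0$ and with $|J_{k+1}-J_k|\le C_1\eps$ and $|t_{k+1}-t_k|\le C_1$. They form a complete metric space for
\[
\|z-\tilde z\|=\sup_k\la^{|k|}\bigl(\eps^{-1/2}|J_k-\tilde J_k|+|t_k-\tilde t_k|\bigr).
\]
Given $z$, let $x$ be the sequence of Lemma~\ref{lem:shadow}. Let $\mathcal T_\om z$ be the sequence that starts at $z_0$ and has increments $(R,S)(x_k,J_k,\zeta_k)$. The orbits we seek are the fixed points of $\mathcal T_\om$.

We compare $(\om,z)$ with $(\tilde\om,\tilde z)$, writing $\Delta$ for differences. In \eqref{eq:stability}, $d_j$ is always bounded. Where the guides agree, $d_j\le C(|\Delta J_j|+\eps|\Delta t_j|)$, because the second case of \eqref{eq:stability} occurs only if $|\Delta J_j|\ge1/C$. Since $\la^{|k|}\la^{|k-j|}\le\la^{|j|}$, we get
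\[
\sup_k\la^{|k|}|\Delta x_k|\le C\sqrt\eps\,\|\Delta z\|+C\la^m .
\]
Since $R$ vanishes at $\zeta=0$, we also have
\[
|\Delta R|\le C\eps\bigl(|\Delta x|+|\Delta J|+|\Delta t|\bigr),\qquad
|\Delta S|\le C\bigl(|\Delta x|+|\Delta J|+\eps|\Delta t|\bigr).
\]
Summing the increments and using $\sum_{|j|\le|k|}\la^{-|j|}\le C\la^{-|k|}$, we obtain
\[
\|\mathcal T_\om z-\mathcal T_{\tilde\om}\tilde z\|\le C\sqrt\eps\,\|z-\tilde z\|+C\la^m .
\]
For $\tilde\om=\om$ we may let $m\to\infty$, so $\mathcal T_\om$ is a contraction. The same inequality gives \eqref{eq:weighted}. Changing $z_0$ adds the term $\eps^{-1/2}|\Delta J_0|+|\Delta t_0|$ to its right side, which proves continuity.

It remains to prove \eqref{eq:jet}. The sequence $X_k(\om,J_k)$ solves the recursion for $x$ up to $\OO(\eps)$. By \eqref{eq:stability}, it is $\OO(\eps)$-close to $x_k$. Hence, with coefficients evaluated at $J_k$,
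\[
J_{k+1}=J_k+\Re(r_k\zeta_k)+\OO(\eps^2),\qquad \zeta_{k+1}=e^{\im S_k}\zeta_k+\OO(\eps^2).
\]
Let $\tilde x_k$ be the sum of the first two terms in \eqref{eq:jet}. Then
\begin{align*}
\tilde x_{k+1}&=X_{k+1}+\Re\bigl((r_k\pa_JX_{k+1}+e^{\im S_k}Y_{k+1})\zeta_k\bigr)+\OO(\eps^2),\\
F(\tilde x_k,J_k,\zeta_k)&=X_{k+1}+\Re\bigl((A_kY_k+F_{1,k})\zeta_k\bigr)+\OO(\eps^2).
\end{align*}
By \eqref{eq:Y} these agree up to $\OO(\eps^2)$, and \eqref{eq:stability} gives \eqref{eq:jet}.
\end{proof}

For fixed $\om$, the points $(x_0,J_0,t_0)$ form a graph over the cylinder $\RR\times\TT$. By uniqueness, $k_1$ steps of \eqref{eq:poincare} map this graph to the graph of $\sigma\om$. This is the lamination of Section~\ref{sec:measures}. We will not need any smoothness of its leaves.

We take $J_0=J^*$ and define $\nu_{J^*,\eps}$ as the law of $(x_0,J^*,t_0)$. Since $x_0=h_\infty(J^*)+\OO(\la^N)+\OO(\eps)$, where the first error is uniform in $N$, the first item of Theorem~\ref{thm:main} holds.

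\section{Dynamics on the lamination}\label{sec:dynamics}

From now on we look only at the beginnings of blocks, and we write $J_n,t_n,\zeta_n$ for $J_{k_n},t_{k_n},\zeta_{k_n}$. The following lemma contains all that we need about these variables.

\begin{lemma}\label{lem:skew}
There are functions $c,\tilde c,d\in\CCC$, with $c$ real, such that
\begin{equation}\label{eq:skew}
\begin{aligned}
J_{n+1}&=J_n+\Re(a\zeta_n)+c\,\eps^2+\Re(\tilde c\,\zeta_n^2)+\OO(\eps^3),\\
t_{n+1}&=t_n+\tau+\Re(d\zeta_n)+\OO(\eps^2),
\end{aligned}
\end{equation}
where the coefficients are evaluated at $(\sigma^n\om,J_n)$. Also $a,\tau\in\CCC$. If $n,m\ge0$ and $\om_j=\tilde\om_j$ for all $j\le n+m$, then
\begin{equation}\label{eq:causal}
\eps^{-1/2}|J_n-\tilde J_n|+|t_n-\tilde t_n|\le C\la^m .
\end{equation}
\end{lemma}

\begin{proof}
A block consists of $2N$ or $2N+1$ steps. The increments of $J$ and $t$ over it are therefore smooth functions of $(x,J,\zeta)$ at its beginning. The increment of $J$ vanishes at $\zeta=0$, so an error $\OO(\eps^2)$ in $x$ changes it by $\OO(\eps^3)$. Substitute \eqref{eq:jet}, noting that $(X_{k_n},Y_{k_n})(\om,\cdot)=(X_0,Y_0)(\sigma^n\om,\cdot)$, and expand in $\zeta$ and $\bar\zeta$. The leading coefficients are those in \eqref{eq:block}, and all the coefficients lie in $\CCC$ by Lemma~\ref{lem:XY}. Estimate \eqref{eq:causal} follows from \eqref{eq:weighted}.
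\end{proof}

For a function $\phi(\om,J)$, we write $\E\phi$ for its mean over $\om$ at fixed $J$, and $\phi'$ for $\pa_J\phi$.

\subsection{A cancellation estimate}

Let $\Theta_l(\om,J)=\sum_{j=0}^{l-1}\tau(\sigma^j\om,J)$. For $Q\subset\ZZ$, let $\E_Q$ denote the average over the letters $\om_j$ with $j\in Q$, all other letters being fixed.

\begin{lemma}\label{lem:cancel}
There are $C,\kappa>0$, independent of $N$, such that for $k=1,2$, all $J$ and $l$, and every interval of integers $Q\subset[0,l)$,
\[
\bigl|\E_Q\,e^{\im k\Theta_l}\bigr|\le Ce^{-\kappa\sqrt{|Q|}}.
\]
\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt{|Q|}\rfloor$, which we may assume is at least $2$. Choose sites $s_1<\dots<s_m$ in $Q$ with gaps equal to $m$. It suffices to bound the average over the letters at these sites.

Attach each $j\in[0,l)$ to a nearest site. Let $\Theta^{(i)}$ be the sum of the terms $\tau\circ\sigma^j$ attached to $s_i$, with the letters at the other $m-1$ sites replaced by a fixed letter. Those sites are at distance at least $\max(m/2,|j-s_i|)$ from $j$. By \eqref{eq:blockest},
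\[
\Theta_l=\Theta^{(1)}+\dots+\Theta^{(m)}+\OO(m^22^{-m/2}).
\]
The variables $\Theta^{(i)}$ are independent, since $\Theta^{(i)}$ depends only on the letter $\om_{s_i}$. In $\Theta^{(i)}$, the term $j=s_i$ is within $\rho$ of the phase $\beta$ of that letter. Any other term varies by $\OO(2^{-|j-s_i|}\rho)$. So $\Theta^{(i)}=\mathrm{const}+\beta+\OO(\rho)$. For large $N$, \eqref{eq:gap} shows that the mean of $e^{\im k\Theta^{(i)}}$ has modulus at most $1-\kappa_0$. The whole average is thus at most $(1-\kappa_0)^m+\OO(m^22^{-m/2})$ in modulus.
\end{proof}

\subsection{The drift and the variance}

For $\phi,\psi\in\CCC$, define the functions of $J$
\[
\langle\phi,\psi\rangle_l=\E\bigl[\bar\phi\cdot(\psi\circ\sigma^l)\,e^{\im\Theta_l}\bigr],\qquad
\langle\phi,\psi\rangle=\sum_{l\ge1}\langle\phi,\psi\rangle_l .
\]
Let $Q$ be the middle third of $[0,l)$. Up to an error exponentially small in $l$, the product $\bar\phi\cdot(\psi\circ\sigma^l)$ does not depend on the letters in $Q$. Lemma~\ref{lem:cancel} then gives, with a smaller $\kappa$,
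\begin{equation}\label{eq:decay}
|\langle\phi,\psi\rangle_l|\le Ce^{-\kappa\sqrt l}.
\end{equation}
For $\phi=\psi=a$ the constants are independent of $N$, by \eqref{eq:blockest} and because $a^0$ is bounded uniformly in $N$. The $j$-th derivative of $\langle\phi,\psi\rangle_l$ is $\OO(l^j)$. By \eqref{eq:interpolation}, it too satisfies a bound of the form \eqref{eq:decay}. So $\langle\phi,\psi\rangle$ is smooth, with bounded derivatives.

Put $v=a'-\im\tau'a+\im d$ and $V=\frac12\E|a|^2+\Re\langle a,a\rangle$. The coefficients of the limit and its generator are
\begin{equation}\label{eq:coefficients}
\bs^2=\frac{V}{\E\tau},\qquad
\bb=\frac{\E c+\frac12\Re\bigl(\langle a,a\rangle'-\langle v,a\rangle\bigr)}{\E\tau},\qquad
\GG f=\bb f'+\tfrac12\bs^2f''.
\end{equation}
The factor $1/\E\tau$ converts the number of blocks into physical time.

\begin{lemma}\label{lem:variance}
For large $N$, we have $|V-V_0|\le\la^{N/2}$.
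\end{lemma}

\begin{proof}
In the definition of $V$, replace $(a,\tau)$ by $(a^0,\beta)$, which depends only on $\om_0$. This changes $\E|a|^2$ by $\OO(\rho)$ and the $l$-th term of the series by $\OO(l\rho)$. Before and after the replacement, that term is $\OO(e^{-\kappa\sqrt l})$, uniformly in $N$. Cutting the series at $l=C\log^2\rho$, we see that the total change is $\OO(\rho\log^4\rho)$, which is less than $\la^{N/2}$.

The new series is geometric. With $w^0=\E a^0/(1-\E e^{\im\beta})$, the new value of $V$ is
\[
\tfrac12\E|a^0|^2+\Re\bigl(w^0\,\E[\overline{a^0}e^{\im\beta}]\bigr)
=\tfrac12\bigl(\E|a^0+e^{\im\beta}w^0|^2-|w^0|^2\bigr)
=\tfrac12\E\bigl|a^0+(e^{\im\beta}-1)w^0\bigr|^2 .
\]
The last equality holds because $a^0+e^{\im\beta}w^0$ has mean $w^0$. Since $w^0=e^{\im NT}w-u$, the right side is $V_0$.
\end{proof}

We now fix $N$. By hypothesis (b), $V>0$ on $[J_-,J_+]$. The value $V(J)$ depends only on the circular problem at the level $\chi(J)$. After shrinking $\mathcal I$ and choosing $\chi$ accordingly, $V$ is therefore bounded away from zero on $\RR$. Thus $\bb$ and $\bs>0$ are smooth and bounded on $\RR$, as are their derivatives.

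\subsection{The martingale analysis}

Let $\FF_n$ be the $\sigma$-algebra generated by the letters $\om_j$, $j\le n$, and let $K=\lceil|\log\eps|^3\rceil$. We write $\tO(\eps^j)$ for $\OO(\eps^j)$ times a power of $|\log\eps|$. A quantity is \emph{negligible} if it is $\OO(\eps^j)$ for every $j$. For example, $e^{-\kappa\sqrt K}$ is negligible.

A function $\phi(\om,J)$, which may depend on $\eps$, is \emph{tame} if $|\phi|+|\phi'|=\tO(1)$ and changing the letters $\om_j$, $j\le-K$, has a negligible effect on it. Functions in $\CCC$ are tame, and so are products of tame functions.

\begin{lemma}\label{lem:average}
Let $\phi$ be tame, $k\in\{0,1,2\}$ and $m=n-3K\ge0$. Put $\phi_k=\E\phi$ if $k=0$, and $\phi_k=0$ otherwise. Then
\begin{align}
\E\bigl[\phi(\sigma^n\om,J_m)\,e^{\im k(t_m+\Theta_{3K}(\sigma^m\om,J_m))}\bigm|\FF_{n-2K}\bigr]&=\phi_k(J_m)+\text{negligible},\label{eq:av1}\\
\E\bigl[\phi(\sigma^n\om,J_n)\,e^{\im kt_n}\bigm|\FF_{n-2K}\bigr]&=\phi_k(J_n)+\tO(\eps).\label{eq:av2}
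\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:av1} we make two replacements, each at negligible cost. By \eqref{eq:causal}, we may replace $(J_m,t_m)$ with its conditional expectation given $\FF_{m+K}=\FF_{n-2K}$, which is a constant under the conditioning. By tameness, we may replace $\phi(\sigma^n\om,\cdot)$ with a function of the letters $\om_j$, $j>n-K$. The case $k=0$ now follows from independence. For $k=1,2$, average first over the letters in $(n-2K,n-K]$. Only $\Theta_{3K}$ depends on them, so Lemma~\ref{lem:cancel} applies.

By \eqref{eq:skew}, $J_j=J_m+\OO(\eps K)$ for $m\le j\le n$. Hence $t_n=t_m+\Theta_{3K}(\sigma^m\om,J_m)+\OO(\eps K^2)$, and \eqref{eq:av2} follows from \eqref{eq:av1}.
\end{proof}

Fix a smooth real function $f$ that is bounded together with each of its derivatives. Put
\[
D_n=f(J_{n+1})-f(J_n)-\eps^2(t_{n+1}-t_n)\,\GG f(J_n).
\]

\begin{proposition}\label{prop:step}
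For $n\ge6K$, we have $\E[D_n\mid\FF_{n-5K}]=\tO(\eps^3)$.
\end{proposition}

\begin{proof}
Write $\xi\simeq\eta$ if $\E[\xi-\eta\mid\FF_{n-5K}]=\tO(\eps^3)$. For tame $\phi$ and $n-3K\le j\le n$, \eqref{eq:av2} gives
\begin{equation}\label{eq:rules}
\eps^2\phi(\sigma^j\om,J_j)\simeq\eps^2(\E\phi)(J_n),\qquad \phi(\sigma^j\om,J_j)\,\zeta_j^2\simeq0 .
\end{equation}
In the rest of the proof, means over $\om$ are evaluated at $J_n$. We use Taylor's formula, \eqref{eq:skew}, \eqref{eq:rules} and the identity $2(\Re(a\zeta))^2=|a|^2\eps^2+\Re(a^2\zeta^2)$ to get
\begin{equation}\label{eq:taylor}
f(J_{n+1})-f(J_n)\simeq\Re U_0+\eps^2\bigl(f'\,\E c+\tfrac14f''\,\E|a|^2\bigr),\qquad U_0=f'(J_n)\,a(\sigma^n\om,J_n)\,\zeta_n .
\end{equation}

To treat $U_0$, we compare it with its prediction by the circular dynamics, made $l$ blocks earlier. For $0\le l\le3K$, let
\[
\psi_l=f'\cdot(a\circ\sigma^l)\,e^{\im\Theta_l},\qquad U_l=\psi_l(\sigma^{n-l}\om,J_{n-l})\,\zeta_{n-l}.
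\]
The functions $\psi_l$ and $\psi_l'$ are tame, uniformly in $l$. By \eqref{eq:av1} with $k=1$, we have $U_{3K}\simeq0$.

Let $l\ge1$ and $j=n-l$. Since $\psi_{l-1}\circ\sigma=e^{-\im\tau}\psi_l$, we can write $U_{l-1}=(e^{-\im\tau}\psi_l)(\sigma^j\om,J_{j+1})\,\zeta_{j+1}$. Expand by \eqref{eq:skew}, with all functions evaluated at $(\sigma^j\om,J_j)$:
\[
U_{l-1}-U_l=\zeta_j\Bigl[(\psi_l'-\im\tau'\psi_l)\Re(a\zeta_j)+\im\psi_l\Re(d\zeta_j)\Bigr]+\tO(\eps^3).
\]
Now $2\zeta\Re(a\zeta)=\bar a\eps^2+a\zeta^2$, and likewise for $d$. So \eqref{eq:rules} gives
\[
U_{l-1}-U_l\simeq\frac{\eps^2}{2}\,\E\bigl[(\bar a\psi_l)'-\bar v\psi_l\bigr]
=\frac{\eps^2}{2}\Bigl[\bigl(f'\langle a,a\rangle_l\bigr)'-f'\langle v,a\rangle_l\Bigr].
\]
We sum over $1\le l\le3K$. The errors add up to $\tO(\eps^3)$, and the tails of the series are negligible. Thus
\[
U_0\simeq\frac{\eps^2}{2}\Bigl[\bigl(f'\langle a,a\rangle\bigr)'-f'\langle v,a\rangle\Bigr].
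\]
By \eqref{eq:coefficients}, the right side of \eqref{eq:taylor} is then $\simeq\eps^2\,\E\tau\cdot\GG f(J_n)$. By \eqref{eq:skew} and \eqref{eq:rules}, so is $\eps^2(t_{n+1}-t_n)\GG f(J_n)$.
\end{proof}

Let $n_*=\OO(\eps^{-2})$ be an integer, and consider the martingale
\[
M_n=\E\Bigl[\,\sum_{0\le j<n_*}D_j\Bigm|\FF_n\Bigr].
\]
We claim that, uniformly in $\om$ and in $0\le n\le n_*$,
\begin{equation}\label{eq:gordin}
M_n=\sum_{0\le j<n}D_j+\tO(\eps).
\end{equation}
Indeed, for $j<n-K$ the difference $\E[D_j\mid\FF_n]-D_j$ is negligible, by \eqref{eq:causal}. The terms with $n-K\le j<n+6K$ are $\OO(\eps)$, and there are at most $7K$ of them. For $j\ge n+6K$ we have $\E[D_j\mid\FF_n]=\tO(\eps^3)$, by Proposition~\ref{prop:step}.

\subsection{End of the proof of Theorem \ref{thm:alphabet}}

We use two standard facts.
\begin{itemize}
\item \emph{Aldous's criterion} \cite[Theorem 1]{Ald}. Consider a sequence of real c\`adl\`ag processes $Z$ whose initial values are bounded and whose jumps tend to zero uniformly. Suppose that $Z_{\theta+h}-Z_\theta\to0$ in probability for all sequences of uniformly bounded, finitely valued stopping times $\theta$ and of positive numbers $h\to0$. Then the sequence is tight in the Skorokhod space, and its limit points are continuous.
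\item \emph{The martingale problem} \cite[Sections 5.2--5.4]{KS}. Let $\bb,\bs$ be bounded and Lipschitz. Let $Z$ be a continuous process with $Z_0=J^*$, such that $f(Z_s)-\int_0^s\GG f(Z_{s'})\,ds'$ is a martingale for every $f\in C_c^\infty(\RR)$. Then $Z$ has the law of the solution of \eqref{eq:sde}.
\end{itemize}

Let $t_0$ be deterministic. It may depend on $\eps$. Let $Z_s$ be the piecewise linear process that equals $J_n$ at $s=\eps^2(t_n-t_0)$. We first show that $Z$ converges in law to the solution of \eqref{eq:sde} on $\RR$.

To obtain an adapted process, put
\[
\hat J_n=\E[J_n\mid\FF_n],\quad \hat t_n=\E[t_n\mid\FF_n],\quad
n(s)=\min\{n\ge0:\hat t_n>t_0+s\eps^{-2}\},\quad \hat Z_s=\hat J_{n(s)} .
\]
Each $n(s)$ is a stopping time, and $\hat Z$ is adapted to $(\FF_{n(s)})_{s\ge0}$. By \eqref{eq:causal}, $\hat t_n=t_n+\OO(1)$ and $\hat J_n=J_n+\OO(\sqrt\eps)$. The durations of the blocks are bounded above and below. Hence
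\[
t_{n(s)}=t_0+s\eps^{-2}+\OO(1),\qquad \hat Z_s=Z_s+\OO(\sqrt\eps).
\]
On a bounded interval of $s$ we can choose $n_*=\OO(\eps^{-2})$ larger than $n(s)$. Then \eqref{eq:gordin} becomes
\begin{equation}\label{eq:mp}
f(\hat Z_s)-f(J^*)-\int_0^s\GG f(\hat Z_{s'})\,ds'=M_{n(s)}+\OO(\sqrt\eps),
\end{equation}
uniformly in $\om$ and $s$. By optional sampling, $M_{n(s)}$ is a martingale in $s$.

Apply \eqref{eq:mp} to the real and imaginary parts of $f(J)=e^{\im\xi J}$, for a fixed $\xi\in\RR$. For $\theta$ and $h$ as in Aldous's criterion, we find
\[
\E\,e^{\im\xi(\hat Z_{\theta+h}-\hat Z_\theta)}-1
=\E\Bigl[e^{-\im\xi\hat Z_\theta}\bigl(f(\hat Z_{\theta+h})-f(\hat Z_\theta)\bigr)\Bigr]=\OO(h+\sqrt\eps).
\]
So $\hat Z_{\theta+h}-\hat Z_\theta\to0$ in probability. The jumps of $\hat Z$ are $\OO(\sqrt\eps)$. Therefore $\hat Z$ is tight, with continuous limit points. The left side of \eqref{eq:mp} is bounded, so its martingale property passes to the limit. Every limit point thus solves the martingale problem, and $Z$ converges in law to the solution of \eqref{eq:sde}.

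We return to the flow. Until the Jacobi constant reaches $J_\pm$, the cutoff $\chi$ plays no role, and the orbit of Proposition~\ref{prop:orbits} is an orbit of the 3-body problem. Since $\dot\tJ=\OO(\eps)$, its Jacobi constant at time $t_0+s\eps^{-2}$ is $Z_s+\OO(\eps)$. Continue this function after the hitting time by adding the increments of $Z$. The resulting continuous process has the same limit as $Z$, and stopping it at $\{J_-,J_+\}$ gives $\tJ(\widetilde\Phi^{s/\eps^2}X)$.

The operation of stopping is continuous at each path that either never reaches $\{J_-,J_+\}$, or takes values outside $[J_-,J_+]$ at times arbitrarily close to its first visit. Almost every path of \eqref{eq:sde} has this property. Indeed $\bs>0$, so a change of scale and of time turns the solution into a Brownian motion. The continuous mapping theorem now gives the result for measures of type 1.

Since $t_0$ was allowed to depend on $\eps$, the convergence is uniform in $t_0$. Integrating over $t_0$ gives the result for measures of type 2. The estimate on $\bs^2$ is Lemma~\ref{lem:variance}. This proves Theorem~\ref{thm:alphabet}, and hence Theorem~\ref{thm:main}.\qed

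\begin{remark}[The eccentricity]
Let $\mathbf E(J)$ be the eccentricity of the Keplerian ellipse with $L=3^{-1/3}$ and Jacobi constant $J$. By \eqref{eq:X} and \eqref{eq:jet}, during the $n$-th block the orbit stays $\OO(\rho)$-close to the homoclinic orbit named by $\om_n$, at the level $J_n$. So its eccentricity is the sum of $\mathbf E(\tJ)$, an error $\OO(\rho)$, and a correction that depends only on the channel, on $J_n$ and on $t-t_n$. By Theorem~\ref{thm:main}, $\mathbf E(\tJ)$ converges to $\mathbf E(\mathcal J)$, whose equation is given by It\^o's formula. This is the description of the eccentricity in \cite[Theorem 1.2]{GKMR}.
\end{remark}

\end{document}
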